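\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\triv}{\mathbf{1}}
\newcommand{\Norms}{N_{K/\bQ}(K^{\times})}
\newcommand{\dets}{\operatorname{det}^{*}}
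\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}

\subjclass[2020]{Primary: 11G05, Secondary: 11G07, 11G40}

\begin{document}
\title{Tamagawa numbers, Euler factors and norm relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aylward proved that, for an elliptic curve semistable above $2$ and $3$, the product of Tamagawa numbers and differential terms attached to a $K$-relation is congruent, modulo norms from the quadratic field $K$, to a product of regulator constants selected by twisted root numbers. Hence the norm relations test of Dokchitser, Evans and Wiersema predicts positive rank only when the parity conjecture does. We give a short proof of this theorem in full generality. Multiplying a regulator constant by the leading coefficient of an Euler factor does not change it modulo norms, and the product can be compared with the Tamagawa number one field at a time. The differential terms are handled by one identity for the floor function. The earlier theorem on Brauer relations is not used, and follows as a special case.
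\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $E$ be an elliptic curve over a number field $L$, and let $F/L$ be a finite Galois extension with group $G$. The parity conjecture for twists asserts that
$$ w(E/L,\chi)=(-1)^{\langle \chi,\,E(F)\otimes\bC\rangle} $$
for every self-dual representation $\chi$ of $G$. The root number on the left is a product of local signs, so a local calculation can predict that $E(F)$ is infinite.

Dokchitser, Evans and Wiersema \cite{DEW} derived a second local criterion for positive rank from conjectures on $L$-values. It asks whether a product of Tamagawa numbers and differential terms over the subfields of $F$ is a norm from a quadratic field. Following Aylward \cite{Ay}, we call it the \emph{norm relations test}.

\begin{example}[{\cite[\S1]{Ay}}]
Take $L=\bQ$, $G$ dihedral of order $42$, and $E$ semistable. Form the product of all Tamagawa numbers of $E$ over the subfields of degrees $1$ and $21$, and divide by that over the subfields of degrees $3$ and $7$, using one field of each degree. If the result is not a norm from $\bQ(\sqrt{21})$, the test predicts $\rk E/F>0$.
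\end{example}

In all the examples of \cite{DEW} the prediction could also be made with root numbers. Aylward showed that this is no accident.

\begin{theorem}[{\cite[\S4.1]{Ay}; Theorem \ref{thm:app} below}]\label{thm:weak}
Let $E/L$ be semistable at the primes above $2$ and $3$. If the norm relations test predicts $\rk E/F>0$, then $w(E/L,\chi)=-1$ for some irreducible orthogonal representation $\chi$ of $G$.
\end{theorem}

The purpose of this paper is to give a much shorter proof of this result and of the congruence behind it, Theorem \ref{thm:intro}.

\subsection{Norm relations test}\label{ss:test}
For a formal sum $\Theta=\sum_i n_iH_i$ of subgroups of $G$, put
$$ \bC[G/\Theta]=\sum_i n_i\,\bC[G/H_i], \qquad C(\Theta)=\prod_i (C_{E/F^{H_i}})^{n_i}, $$
with $C_{E/F^{H}}$ as in \S\ref{ss:notation}. Suppose that $\bC[G/\Theta]$ is $m\ge1$ times the sum of the distinct Galois conjugates of an irreducible representation $\rho$. The test predicts $\rk E/F>0$ in two situations: when $C(\Theta)$ fails to be a norm from some quadratic subfield of the character field $\bQ(\rho)$, and when $m$ is even and $C(\Theta)$ is not a square.

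\subsection{Tamagawa numbers as regulator constants}
Let $K$ be a quadratic field. One calls $\Theta$ a \emph{$K$-relation} if $\bC[G/\Theta]=\rho+\rho'$, where $\rho$ is a virtual character with values in $K$ and $\rho'$ is its conjugate over $\bQ$. A rational representation $\tau$ of $G$ then has a \emph{regulator constant}
$$ \cC_\Theta(\tau)=\prod_i\det\bigl(\tfrac1{|H_i|}\langle\,,\rangle \bigm| \tau^{H_i}\bigr)^{n_i}\in\bQ^\times/\Norms, $$
where $\langle\,,\rangle$ is any non-degenerate $G$-invariant $\bQ$-valued pairing on $\tau$.

\begin{theorem}[{\cite[\S3]{Ay}}]\label{thm:intro}
Let $E/L$ be semistable at the primes above $2$ and $3$, let $K$ be a quadratic field, and let $\Theta=\sum_in_iH_i$ be a $K$-relation for $G=\Gal(F/L)$. Then
$$ \prod_i (C_{E/F^{H_i}})^{n_i}\equiv\prod_{\tau\in\Irr_\bQ(G)}\cC_\Theta(\tau)^{u(E/L,\chi_\tau)} \mod \Norms. $$
Here $\chi_\tau$ is a complex irreducible constituent of $\tau$. The exponent $u(E/L,\chi_\tau)$ is $1$ if $\chi_\tau$ is self-dual with $w(E/L,\chi_\tau)=-1$, and is $0$ otherwise.
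\end{theorem}

\subsection{$K$-relations and Euler factors}
For Brauer relations, that is when $\bC[G/\Theta]=0$, the congruence is due to T. and V. Dokchitser \cite{DD}. The proof in \cite{Ay}, the only one known to us for general $K$-relations, builds on theirs. It reduces to small decomposition groups, determines which of their rational characters come from permutation representations, and checks relations for the individual characters, quoting \cite{DD} for the Brauer relations that remain. The differential terms are treated through tables of quadratic subfields of cyclotomic fields.

We keep the reduction to a local statement, but the local proof is different. It never decomposes $\Theta$ into simpler relations for the decomposition group, and it has two ingredients.

\subsubsection{Euler factors}
Let $V$ be the rational representation in Rohrlich's formula for the local root number. The leading coefficient at $s=0$ of the Euler factor of $V\otimes\chi$ is Galois equivariant in $\chi$, up to a power of $\log q$, so it contributes a norm on every $K$-relation. We use it to replace the determinant in the regulator constant by a function $R_V$ of the field (Lemma \ref{lem:euler}). For multiplicative reduction, $R_V$ is the Tamagawa number, up to squares and a constant raised to the degree of the field. For potentially good reduction it is read off from the symmetries of a square or a hexagon.

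\subsubsection{The floor function}
The differential term is a power of $q$ with exponent $f\lfloor e\theta\rfloor$, where $e$ and $f$ are the ramification and residue degrees and $\theta\in\frac1{12}\bZ$. Identity \eqref{eq:key} describes what happens when $e$ is multiplied by a prime. For the residue characteristic it removes wild ramification. For any other prime it produces a number satisfying exactly the congruence needed for the Hasse norm theorem.

\subsubsection{Earlier work}
Regulator constants, the passage from local to global, and the separation of Tamagawa from differential terms and of wild from tame ramification come from \cite{DD} and \cite{Ay}. The notion of a $K$-relation is from \cite{Ay}. Lemma \ref{lem:norm} is observed in \cite[\S1.3]{Ay} and is the principle behind the test of \cite{DEW}; equivariant determinants as in Corollary \ref{cor:det} are familiar from Fr\"ohlich's work \cite{Fro}. Lemma \ref{lem:reg} collects facts from \cite{DD,Ay}. Lemma \ref{lem:tame} is essentially in \cite[Appendix B]{Ay}, where genus theory plays the role that the Hasse norm theorem plays here. The leading coefficient of the characteristic polynomial of Frobenius also occurs in the formula of Betts and Dokchitser for semistable Tamagawa numbers \cite{BD}.

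Everything we need from these papers is proved below. Apart from elementary representation theory, we quote only the standard root number formulae, Tate's algorithm and class field theory.

\subsection{Layout}
Section \ref{sec:rep} constructs functions that take norm values on $K$-relations. Section \ref{sec:main} proves Theorem \ref{thm:intro} and its local version. Section \ref{sec:app} deduces Theorem \ref{thm:weak}.

\subsection{Notation}\label{ss:notation}
For an elliptic curve over a non-archimedean local field $\cM$ and an invariant differential $\omega\ne0$, set
$$ C(E/\cM,\omega)=c(E/\cM)\,|\omega/\omega^0|_\cM, $$
where $c$ is the Tamagawa number, $\omega^0$ is a minimal differential over $\cM$, and the absolute value is normalised. Globally we fix $\omega$ on $E/L$, and for each finite extension $L'/L$ we put $C_{E/L'}=\prod_{v\nmid\infty}C(E/L'_v,\omega)$. We also use the following notation.

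\medskip
\begin{tabular}{ll}
$K$ & a fixed quadratic field; a \emph{norm} is an element of $\Norms$,\\
$x\doteq y$ & $x/y$ is the square of a non-zero rational number,\\
$[P]$ & $1$ if the statement $P$ holds and $0$ if not,\\
$\Rep(G)$ & the group of virtual complex representations of $G$,\\
$\Irr_\bQ(G)$ & the set of irreducible $\bQ G$-modules,\\
$\langle\chi,V\rangle$ & the inner product of characters,\\
$G_\cM$ & the absolute Galois group of $\cM$,\\
$I_\cM$, $\Fr_\cM$ & its inertia subgroup and an arithmetic Frobenius element.
\end{tabular}

\section{$K$-relations and functions on the Burnside ring}\label{sec:rep}

In this section $G$ is a finite or profinite group. Subgroups denoted by $H$ are open, and representations have open kernel.

\subsection{$K$-relations}
We write elements of the Burnside ring of finite $G$-sets as $\Theta=\sum_in_iH_i$, with $H$ standing for $G/H$. As in the introduction, $\Theta$ is a $K$-relation if $\bC[G/\Theta]=\rho+\rho'$ for a $K$-valued virtual character $\rho$. This property is clearly preserved by restriction to a subgroup and by inflation.

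\begin{definition}
Let $\phi$ be a function from conjugacy classes of open subgroups to $\bQ^\times/\bQ^{\times2}$, and put $\phi(\Theta)=\prod_i\phi(H_i)^{n_i}$. We write $\phi\sim1$ if $\phi(\Theta)$ is a norm for every $K$-relation $\Theta$, and $\phi_1\sim\phi_2$ if $\phi_1/\phi_2\sim1$.
\end{definition}

Squares are norms, so this makes sense, and we need not distinguish $\phi$ from $\phi^{-1}$.

\begin{lemma}\label{lem:norm}
Let $g\colon\Rep(G)\to\overline\bQ{}^\times$ be a homomorphism that commutes with $\Gal(\overline\bQ/\bQ)$. Then the function $H\mapsto g(\bC[G/H])$ is $\sim1$.
\end{lemma}

\begin{proof}
Equivariance shows that this function has rational values, that $g(\rho)\in K^\times$, and that $g(\rho+\rho')=N_{K/\bQ}(g(\rho))$.
\end{proof}

\begin{corollary}\label{cor:det}
Let $A$ be an automorphism of a rational representation $V$, and let $\kappa\in\bQ^\times$. Each of the following functions of $H$ is $\sim1$:
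$$ \det(A\mid V^H),\qquad \kappa^{\dim V^H},\qquad \kappa,\qquad \kappa^{[G:H]}. $$
\end{corollary}

\begin{proof}
For the first take $g(\chi)=\det(A\mid\Hom_G(\chi,V\otimes\overline\bQ))$ and use Frobenius reciprocity. The second is the case $A=\kappa$, and the third is the second for $V=\triv$. For the last take $g(\chi)=\kappa^{\dim\chi}$.
\end{proof}

\subsection{Regulator constants}
Let $V$ be a rational representation with a non-degenerate $G$-invariant $\bQ$-valued bilinear pairing. Averaging over $H$ shows that the pairing is non-degenerate on $V^H$. Define
$$ \cD_V(H)=\det\bigl([G:H]\langle\,,\rangle\bigm| V^H\bigr),\qquad \cC_\Theta(V)=\cD_V(\Theta). $$
For finite $G$, dividing the pairing by $|G|$ gives the formula in the introduction.

\begin{lemma}\label{lem:reg}\leavevmode
\begin{enumerate}
\item Up to $\sim$, the function $\cD_V$ is independent of the pairing, and $\cD_{V\oplus V'}\sim\cD_V\cD_{V'}$.
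\item If $V\otimes\bC$ has a non-degenerate invariant alternating form, then $\cD_V\sim1$. In particular, an irreducible $V$ has $\cD_V\sim1$ unless its complex constituents are orthogonal of odd Schur index.
\item Let $G$ be finite, $D\le G$, and $V$ a $\bQ D$-module. For every $K$-relation $\Theta$ for $G$ we have $\cC_\Theta(\Ind_D^GV)\equiv\cC_{\Res_D\Theta}(V)$ modulo norms. In particular $\cD_{\bQ[G]}\sim1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A second pairing has the form $\langle Ax,y\rangle$ for an automorphism $A$ of $V$. This multiplies $\cD_V(H)$ by $\det(A\mid V^H)$, so Corollary \ref{cor:det} applies. On $V\oplus V'$ use the orthogonal sum.

(2) The determinant is a non-zero polynomial on the $\bQ$-vector space of invariant alternating forms on $V$, so one of these is non-degenerate. Its Gram determinants are squares. If $V$ is irreducible, then $V\otimes\bC$ is the sum of the conjugates of one irreducible $\chi$, each repeated as often as the Schur index. If $\chi$ is not self-dual or the index is even, this has the form $U\oplus U^*$. If $\chi$ is symplectic, so are its conjugates. In each case there is a form as required.

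(3) For a finite $G$-set $X$, the value $\cD_V(X)$ is the determinant of $\sum_{x\in X}\langle a(x),a'(x)\rangle$ on the space $\Map_D(X,V)$ of equivariant maps, and similarly for $\Ind V$. Realise $\Ind V$ as $\Map_D(G,V)$, with the pairing $|G|^{-1}\sum_{g}\langle a(g),a'(g)\rangle$. Then $a\mapsto(x\mapsto(g\mapsto a(gx)))$ is an isometry $\Map_D(X,V)\to\Map_G(X,\Ind V)$. For the last assertion take $D=1$ and $V=\triv$.
\end{proof}

\subsection{Functions on extensions of a local field}
Now let $G=G_\cK$, where $\cK/\bQ_l$ is finite with residue field of order $q$, and put $I=I_\cK$. We identify open subgroups with finite extensions $\cM/\cK$. The letters $e$ and $f$ always denote the ramification and residue degrees of $\cM/\cK$, and $e'$ is the prime-to-$l$ part of $e$.

Write $\dets$ for the product of the non-zero eigenvalues of an endomorphism. For $V$ as above, define
$$ R_V(\cM)=\det\bigl(e\langle\,,\rangle\bigm|V^{G_\cM}\bigr)\cdot\dets\bigl(1-\Fr_\cM\bigm|V^{I_\cM}\bigr). $$

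\begin{lemma}\label{lem:euler}
We have $\cD_V\sim R_V$.
\end{lemma}

\begin{proof}
The function $g(\chi)=\dets(1-\Fr_\cK\mid(V\otimes\chi)^I)$ satisfies the hypothesis of Lemma \ref{lem:norm}. For $\chi=\bC[G/G_\cM]$, the inductivity of Euler factors says that
$$ \det\bigl(1-T\Fr_\cK\bigm|(V\otimes\chi)^I\bigr)=\det\bigl(1-T^f\Fr_\cM\bigm|V^{I_\cM}\bigr). $$
Divide by $(1-T)^d$, where $d=\dim V^{G_\cM}$, and set $T=1$. This gives $g(\chi)=f^d\dets(1-\Fr_\cM\mid V^{I_\cM})$. Since $[G:G_\cM]=ef$, we get $\cD_V(\cM)g(\chi)=f^{2d}R_V(\cM)$.
\end{proof}

For example, if $\chi^2=\triv$ and we use the pairing $\langle x,y\rangle=nxy$ on $\chi$, then
\begin{equation}\label{eq:Rchi}
R_\chi(\cM)=\begin{cases} ne&\text{if $\chi|_{G_\cM}$ is trivial,}\\ 2&\text{if $\chi|_{G_\cM}$ is unramified and non-trivial,}\\ 1&\text{if $\chi|_{G_\cM}$ is ramified.}\end{cases}
\end{equation}

The next two lemmas come from restricting a $K$-relation $\Theta=\sum_in_i\cM_i$, with character $\rho+\rho'$, to inertia and to wild inertia. For $l\nmid n$ put
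$$ a_n=\sum_in_if_i\,[n\mid e_i]. $$

\begin{lemma}\label{lem:tame}
If $a_n$ is odd, then $K$ lies in $\bQ(\zeta_n)$ and is fixed by $\zeta_n\mapsto\zeta_n^q$.
\end{lemma}

\begin{proof}
Let $\psi$ be a character of $I$ of order $n$. As tame inertia is procyclic, $\psi$ is trivial on $I_\cM$ exactly when $n\mid e$. The set $G/G_\cM$ has $f$ orbits under $I$, with stabilisers conjugate to $I_\cM$. Hence $a_n=\langle\psi,\rho\rangle_I+\langle\psi,\rho'\rangle_I$.

If the conclusion fails, some $\alpha\in\Gal(\overline\bQ/\bQ)$ is non-trivial on $K$ and has $\psi^\alpha\in\{\psi,\psi^q\}$. The characters $\psi$ and $\psi^q$ are conjugate under Frobenius, so
$\langle\psi,\rho\rangle_I=\langle\psi^\alpha,\rho'\rangle_I=\langle\psi,\rho'\rangle_I$, and $a_n$ is even.
\end{proof}

\begin{lemma}\label{lem:wild}
We have $l^{f(e-e')/(l-1)}\sim1$.
\end{lemma}

\begin{proof}
If $K\subset\bQ(\zeta_{l^k})$ for some $k$, then $l=N_{\bQ(\zeta_{l^k})/\bQ}(1-\zeta_{l^k})$ is a norm and we are done. Otherwise $\rho$ has rational values on the wild inertia group $W$. The character field of a non-trivial irreducible representation of an $l$-group contains $\zeta_l$ (evaluate at a central element of order $l$ in the image). Its number of Galois conjugates is therefore divisible by $l-1$, and so $l-1$ divides $\dim\rho-\dim\rho^W$. Finally $\dim\bC[G/G_\cM]^W=fe'$, whence
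$$ \sum_in_if_i(e_i-e_i')=2(\dim\rho-\dim\rho^W)\equiv0\mod 2(l-1). \qedhere $$
\end{proof}

\section{Root numbers and Tamagawa numbers}\label{sec:main}

We deduce Theorem \ref{thm:intro} from the following local statement, which is also the local theorem of \cite[\S3]{Ay}. For a self-dual representation $\tau$ of a local Galois group, $\det\tau(-1)$ is defined by local class field theory, and equals the square of the root number $w(\tau)$.

\begin{theorem}\label{thm:local}
Let $\cF/\cK$ be a Galois extension of finite extensions of $\bQ_l$, with group $D$. Let $E/\cK$ be an elliptic curve, semistable if $l\le3$. There is a $\bQ D$-module $\cV$, zero if $E$ has good reduction, with the following properties.
\begin{enumerate}
\item $w(E/\cK,\tau)=\det\tau(-1)\,(-1)^{\langle\tau,\cV\rangle}$ for every self-dual representation $\tau$ of $D$.
\item For every quadratic field $K$, every $K$-relation $\Theta=\sum_in_iH_i$ for $D$, and every invariant differential $\omega\neq0$ on $E/\cK$,
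$$ \prod_iC(E/\cF^{H_i},\omega)^{n_i}\equiv\cC_\Theta(\cV)\mod\Norms. $$
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
For each place $v$ of $L$ choose a decomposition group $D_v\le G$. For finite $v$ let $\cV_v$ be given by Theorem \ref{thm:local}, and for infinite $v$ let $\cV_v=\triv$. At an infinite place $w(E/L_v,\tau)=(-1)^{\dim\tau}$ \cite[Theorem 2(i)]{Roh} and $\det\tau(-1)=(-1)^{\dim\tau-\langle\tau,\triv\rangle}$, so property (1) still holds. There $\cC_{\Res_{D_v}\Theta}(\cV_v)$ is a norm by Corollary \ref{cor:det}, because $|D_v|\le2$ gives $\cD_\triv(H)=2^{[D_v:H]-1}$.

Put $\cW=\bigoplus_v\Ind_{D_v}^G\cV_v$, a finite sum. The places of $F^H$ above $v$ correspond to the $D_v$-orbits on $G/H$. So (2) and Lemma \ref{lem:reg} give
$$ C(\Theta)\equiv\prod_v\cC_{\Res_{D_v}\Theta}(\cV_v)\equiv\cC_\Theta(\cW)\mod\Norms. $$
Let $\chi$ be a self-dual representation of $G$, and multiply (1) over all places. The factors $\det\chi(-1)$ have product $1$ by Artin reciprocity, leaving $w(E/L,\chi)=(-1)^{\langle\chi,\cW\rangle}$.

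Write $\cW=\bigoplus_\tau\tau^{\oplus r_\tau}$ over $\tau\in\Irr_\bQ(G)$. Then $\cC_\Theta(\cW)\equiv\prod_\tau\cC_\Theta(\tau)^{r_\tau}$, and $\langle\chi_\tau,\cW\rangle=m_\tau r_\tau$, where $m_\tau$ is the Schur index of $\chi_\tau$. If $\chi_\tau$ is orthogonal and $m_\tau$ is odd, it follows that $r_\tau\equiv u(E/L,\chi_\tau)\bmod2$. For all other $\tau$, the constant $\cC_\Theta(\tau)$ is a norm by Lemma \ref{lem:reg}(2), and its exponent is irrelevant.
\end{proof}

\subsection{Setup}\label{ss:setup}
Let $E/\cK$ be as in Theorem \ref{thm:local}, let $v$ be the normalised valuation of $\cK$, and let $\pi$ be a uniformiser. Replacing $\omega$ by $\alpha\omega$ multiplies $C(E/\cM,\omega)$ by $|\alpha|_\cK^{ef}$, which is $\sim1$ by Corollary \ref{cor:det}. We may therefore take $\omega$ minimal over $\cK$. We abbreviate $c(E/\cM)$ and $C(E/\cM,\omega)$ to $c(\cM)$ and $C(\cM)$. The facts on reduction types used below are those of Tate's algorithm and the Tate curve \cite[IV.9, V.5]{Sil}.

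If $E$ has potentially multiplicative reduction, let $n=-v(j(E))$ and let $\chi$ be the character of $\cK(\sqrt{-c_6})/\cK$. Over $\cM$ the reduction is split multiplicative, non-split multiplicative or additive in the three respective cases of \eqref{eq:Rchi}. In the first two, $c(\cM)$ equals $ne$ and $\gcd(2,ne)$. Comparing with \eqref{eq:Rchi}, we see that when $E/\cM$ has multiplicative reduction,
\begin{equation}\label{eq:mult}
c(\cM)=R_\chi(\cM),\quad\text{except that $c(\cM)=\tfrac12R_\chi(\cM)$ if it is non-split and $ne$ is odd.}
\end{equation}

If $E/\cK$ has additive reduction, then $l\ge5$. Take a minimal equation $Y^2=X^3+AX+B$, with discriminant $\Delta$, and put
$$ \theta=\min\bigl(v(A)/4,\ v(B)/6\bigr). $$
Thus $\theta=v(\Delta)/12$ for potentially good reduction, and $\theta=1/2$ for potentially multiplicative reduction. Let $\fe\in\{2,3,4,6\}$ be the denominator of $\theta$. Put $t=0$ if $q\equiv1\bmod\fe$ and $t=1$ otherwise, so that $q\equiv(-1)^t\bmod\fe$. A minimal equation over $\cM$ is obtained by rescaling by an element of valuation $\lfloor e\theta\rfloor$, so
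\begin{equation}\label{eq:C}
C(\cM)=c(\cM)\,q^{f\lfloor e\theta\rfloor}.
\end{equation}

When $t=1$, let $\eta$ be the unramified quadratic character. In this case $\fe\mid q+1$, so every unit of $\cK$ is an $\fe$-th power in $\cK(\mu_\fe)$. The field $\cK(\mu_\fe,\pi^{1/\fe})$ is therefore independent of $\pi$. Its Galois group is dihedral of order $2\fe$, and we write $\sigma_\fe$ for the unique faithful two-dimensional representation of this group.

\begin{theorem}[{Rohrlich \cite[Theorem 2]{Roh}}]\label{thm:roh}
There is a sign $\lambda$, depending only on $E/\cK$, such that
$$ w(E/\cK,\tau)=\det\tau(-1)\,\lambda^{\dim\tau}(-1)^{\langle\tau,V\rangle} $$
for every self-dual Artin representation $\tau$ of $G_\cK$. Here $V$ is the rational representation
$$ V=\begin{cases}
0&\text{for good reduction, in which case $\lambda=1$,}\\
\chi&\text{for potentially multiplicative reduction,}\\
0&\text{for additive, potentially good reduction with $t=0$,}\\
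\triv\oplus\eta\oplus\sigma_\fe&\text{for additive, potentially good reduction with $t=1$.}
\end{cases} $$
\end{theorem}

(For good reduction, in any residue characteristic, this is the formula for an unramified twist \cite[\S3.4]{Tate}.) The remainder of the section proves the following.

\begin{proposition}\label{prop:main}
As functions of the finite extension $\cM/\cK$, we have $C\sim R_V$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $\cV=V^{G_\cF}$ if $\lambda=1$, and $\cV=V^{G_\cF}\oplus\bQ[D]$ if $\lambda=-1$. Then (1) is Theorem \ref{thm:roh}. By Proposition \ref{prop:main} and Lemma \ref{lem:euler} we have $C\sim\cD_V$. On subfields of $\cF$ the functions $\cD_V$ and $\cD_{V^{G_\cF}}$ coincide, and $\cD_{\bQ[D]}\sim1$. This gives (2).
\end{proof}

\subsection{Semistable reduction}
Here $\omega$ stays minimal in all extensions, so $C=c$. For good reduction $c=1=R_V$. For multiplicative reduction, the exception in \eqref{eq:mult} occurs exactly when $\chi\ne\triv$ and $nef$ is odd. Hence $c/R_\chi\doteq\kappa^{ef}$, where $\kappa=2$ if $\chi\neq\triv$ and $n$ is odd, and $\kappa=1$ otherwise. This is $\sim1$ by Corollary \ref{cor:det}.

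\subsection{Additive reduction}
By \eqref{eq:C}, Proposition \ref{prop:main} is the product of Propositions \ref{prop:tam} and \ref{prop:diff} below.

\subsubsection{Tamagawa term}

\begin{proposition}\label{prop:tam}
We have $c\sim R_V\cdot e^{tf[\fe\,\nmid\, e]}$.
\end{proposition}

\begin{proof}
\emph{Case $\fe=2$.} Here $t=0$, and $E/\cK$ has type $\mathrm I_n^*$ with $n\ge0$. If $e$ is even, then $E/\cM$ is semistable and $c(\cM)=R_V(\cM)$; for $n>0$ this is \eqref{eq:mult}.

If $e$ is odd, then $R_V(\cM)=1$ and $E/\cM$ has type $\mathrm I_{ne}^*$. For additive reduction the points with non-singular reduction form a pro-$l$ subgroup of index at most $4$, so the Tamagawa number is the number of rational $12$-torsion points. For the types at hand it is $4$ over all sufficiently large unramified extensions. Hence $E(\cK^{\rm nr})[12]\subset E(\cM^{\rm nr})[12]$ both have order $4$ and are equal, and $c(\cM)$ is the number of fixed points of $\Fr_\cK^f$ on this group. An automorphism of a group of order $4$ has two fixed points if it is an odd permutation, and one or four if it is even. So $c(\cM)\doteq c(\cK)^f$.

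For either parity of $e$ we have found $c/R_V\doteq c(\cK)^{ef}$, and this is $\sim1$.

\smallskip
\emph{Case $\fe\in\{3,4,6\}$.} The reduction is potentially good. If $3\mid\fe$ then $3\nmid v(\Delta)$, so $v(A^3)>v(\Delta)$. It follows that $v(\Delta)=2v(B)$ and $\Delta\in-3\,\cK^{\times2}$. Define
$$ \begin{array}{lllll}
m=4,& b=\Delta,& r=4,& \gamma(\cM)=2^{[b\notin\cM^{\times2}]}&\quad\text{if }\fe=4,\\[2pt]
m=6,& b=B,& r=3,& \gamma(\cM)=3^{[b\in\cM^{\times2}]}&\quad\text{if }\fe=3,6.
\end{array} $$
In both cases $v(b)/m$ has denominator $\fe$, $q\equiv(-1)^t\bmod m$, and $r=|\zeta_m-\bar\zeta_m|^2$. Corollary \ref{cor:det}, applied to the character of $\cK(\sqrt b)/\cK$, gives $\gamma\sim1$.

Tate's algorithm gives $c(\cM)$ in terms of the denominator of $e\theta$:
\begin{center}
\begin{tabular}{c|ccccc}
denominator&$1$&$2$&$3$&$4$&$6$\\ \hline
type&$\mathrm I_0$&$\mathrm I_0^*$&$\mathrm{IV},\mathrm{IV}^*$&$\mathrm{III},\mathrm{III}^*$&$\mathrm{II},\mathrm{II}^*$\\
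$c(\cM)$ up to squares&$1$&$2^{[\Delta\notin\cM^{\times2}]}$&$3^{[B\in\cM^{\times2}]}$&$2$&$1$
\end{tabular}
\end{center}
When the denominator is even, $b$ has odd valuation in $\cM$, apart from the case $\fe=4$, $e\equiv2\bmod4$. So the table says that $c\doteq\gamma^{[\fe\,\nmid\, e]}$, with one exception: if $\fe=6$ and $e\equiv3\bmod6$, there is an extra factor $2^{[-3\notin\cM^{\times2}]}\doteq2^{tf}$. On a $K$-relation the extra factors multiply to $2^{t(a_3-a_6)}$. If $t=1$ then $\zeta\mapsto\zeta^q$ is non-trivial on $\bQ(\zeta_3)=\bQ(\zeta_6)$, so $a_3$ and $a_6$ are even by Lemma \ref{lem:tame}. Thus in all cases
\begin{equation}\label{eq:c}
c\sim\gamma^{[\fe\,\nmid\, e]}\sim\gamma^{[\fe\,\mid\, e]}.
\end{equation}

Fix a root $\beta$ of $X^m-b$ and an isomorphism $\mu_m(\overline\cK)\cong\mu_m(\bC)$. Identify the root $\zeta\beta$ with the vertex $\zeta$ of the regular $m$-gon in $\bC$. Since $(\bZ/m\bZ)^\times=\{\pm1\}$, an element $g\in G_\cK$ acts by the rotation $z\mapsto\xi z$ if it fixes $\mu_m$, and by the reflection $z\mapsto\xi\bar z$ if not, where $\xi=g(\beta)/\beta$. This makes $\bQ(\zeta_m)$ into a two-dimensional rational representation $\sigma$. We give it the pairing $r\Tr(z\bar z')$, and claim that
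\begin{equation}\label{eq:Rsigma}
R_\sigma\doteq(e^{tf}\gamma)^{[\fe\,\mid\, e]}.
\end{equation}

If $\fe\nmid e$, then $I_\cM$ contains a non-trivial rotation, so $R_\sigma(\cM)=1$. Suppose that $\fe\mid e$. Then $I_\cM$ acts trivially. Take $g=\Fr_\cM$, so that $b$ is a square in $\cM$ exactly when $\xi^{m/2}=1$. Put $\nu(\xi)=|1-\xi|^2$ for $\xi\ne1$, and $\nu(1)=r$. For $m=4$, $\nu$ is $4$ at $\pm1$ and $2$ at $\pm i$. For $m=6$, it is $3$ when $\xi^3=1$, and $1$ or $4$ when $\xi^3=-1$. Hence
$$ \nu(\xi)\doteq r\,\nu(-\xi)\doteq\gamma(\cM). $$
If $tf$ is even, $g$ is a rotation and $R_\sigma(\cM)\doteq\nu(\xi)$. Indeed, for $\xi\neq1$ this is $\det(1-g)$, and for $\xi=1$ it is the determinant of $\Tr(z\bar z')$ in the basis $1,\zeta_m$. If $tf$ is odd, $g$ is a reflection. Its axis is spanned by $z=1+\xi$, or by $z=\zeta_m-\bar\zeta_m$ if $\xi=-1$, and $|z|^2=\nu(-\xi)$. So $R_\sigma(\cM)\doteq e\cdot2r\nu(-\xi)\cdot2\doteq e\gamma(\cM)$. This proves \eqref{eq:Rsigma}, and with \eqref{eq:c} we obtain
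$$ c\sim R_\sigma\cdot e^{tf[\fe\,\mid\, e]}. $$

If $t=0$, then $G_\cK$ acts on $\sigma$ by rotations, which preserve an alternating form. So $R_\sigma\sim1=R_V$ by Lemmas \ref{lem:reg}(2) and \ref{lem:euler}. If $t=1$, then units of $\cK$ are $m$-th powers in $\cK(\mu_m)=\cK(\mu_\fe)$, so $X^m-b$ has splitting field $\cK(\mu_\fe,\pi^{1/\fe})$ and $\sigma\cong\sigma_\fe$. Using the pairing $2xy$ in \eqref{eq:Rchi} gives $R_\triv R_\eta\doteq e^f$, so $R_V\sim e^fR_\sigma$. The proposition follows in both cases.
\end{proof}

\subsubsection{Differential term}
For an integer $j\ge1$ put
$$ \Omega(j)=q^{\lfloor j\theta\rfloor}\,j^{\,t[\fe\,\nmid\, j]}. $$

\begin{proposition}\label{prop:diff}
We have $\Omega(e)^f\sim1$.
\end{proposition}

\begin{proof}
If $q$ is a square, then $t=0$ and every $\Omega(j)$ is a square. So assume that $q$ is an odd power of $l$. Then $q\doteq l$ and $l\equiv q\equiv(-1)^t\bmod\fe$.

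Let $p$ be any prime and let $k>\ord_p\fe$. Write $d$ for the prime-to-$p$ part of $\fe$; it is the denominator of $p^{k-1}\theta$. Since $d\in\{1,2,3,4,6\}$, we can choose $s\in\{0,1\}$ with $p\equiv(-1)^s\bmod d$, and then $h=(p-(-1)^s)p^{k-1}\theta$ is an integer. For $x=p^{k-1}j\theta$ we have $px=(-1)^sx+hj$ and $\lfloor-x\rfloor=-\lfloor x\rfloor-[d\nmid j]$. Therefore
$$ \lfloor px\rfloor-\lfloor x\rfloor\equiv s[d\nmid j]+hj\mod2. $$
Each of $\fe\mid p^kj$ and $\fe\mid p^{k-1}j$ is equivalent to $d\mid j$, and so
\begin{equation}\label{eq:key}
\frac{\Omega(p^kj)}{\Omega(p^{k-1}j)}\doteq(l^sp^t)^{[d\,\nmid\, j]}\;l^{hj}.
\end{equation}

\emph{Wild ramification.} Take $p=l$, $k=1$ and $s=t$. Then \eqref{eq:key} reads $\Omega(lj)\doteq\Omega(j)\,l^{hj}$. Iterating gives $\Omega(e)\doteq\Omega(e')\,l^{h(e-e')/(l-1)}$. By Lemma \ref{lem:wild}, $\Omega(e)^f\sim\Omega(e')^f$.

\emph{Tame ramification.} Put $\Omega^*(n)=\prod_{j\mid n}\Omega(j)^{\mu(n/j)}$, with $\mu$ the M\"obius function. By M\"obius inversion, the value of $\Omega(e')^f$ on a $K$-relation is
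$$ \prod_{l\,\nmid\, n}\Omega^*(n)^{a_n}. $$
It suffices to show that $\Omega^*(n)$ is a norm when $a_n$ is odd. In that case Lemma \ref{lem:tame} shows that $K\subset\bQ(\zeta_n)$ and, as $q$ is an odd power of $l$, that $l$ splits in $K$.

If $n\mid\fe$, then $K=\bQ(\zeta_\fe)$ is $\bQ(i)$ or $\bQ(\sqrt{-3})$. The split prime $l$ is then a norm and is $1\bmod\fe$. So $t=0$, and $\Omega^*(n)$ is a power of $l$.

Otherwise write $n=p^kn_0$, with $p\nmid n_0$ and $k>\ord_p\fe$. Raise \eqref{eq:key} to the power $\mu(n_0/j)$ and multiply over $j\mid n_0$. With $\varphi$ denoting Euler's function, this gives
$$ \Omega^*(n)\doteq(l^sp^t)^{[n_0=1]+[n_0=d]}\;l^{h\varphi(n_0)}. $$
We claim that $\Omega^*(n)\doteq y$ for a positive integer $y$, divisible by no primes other than $l$ and $p$, with
$$ y\equiv1\mod n_0. $$
For $n_0\le2$ the congruence is automatic, because $l$ and $p$ are prime to $n_0$. For $n_0>2$ the number $\varphi(n_0)$ is even. We can then take $y=1$ unless $n_0=d$, in which case we take $y=l^sp^t\equiv(-1)^{ts}(-1)^{st}=1\bmod d$.

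Now $y$ is a local norm from $K$ at every place other than $p$. At infinity it is positive, and $l$ splits. At the primes dividing $n_0$ we use the congruence, since the conductor of $K$ divides $n$. At the remaining primes $y$ is a unit and $K$ is unramified. By the product formula for the Hilbert symbol, $y$ is a local norm at $p$ as well. By the Hasse norm theorem it is a norm.
\end{proof}

This completes the proof of Proposition \ref{prop:main}, and with it those of Theorems \ref{thm:local} and \ref{thm:intro}.

\section{Applications}\label{sec:app}

The deduction of Theorem \ref{thm:weak} follows \cite[\S4.1]{Ay}. We use the fact that a positive rational number which is a norm from every quadratic field is a square. Indeed, a non-square has odd valuation at some prime, and so is not a norm from a quadratic field in which that prime is inert.

\begin{theorem}\label{thm:app}
Let $E/L$ be semistable at the primes above $2$ and $3$, and let $F/L$ be a finite Galois extension. If the test of \S\ref{ss:test} predicts $\rk E/F>0$, then $w(E/L,\chi)=-1$ for an irreducible orthogonal representation $\chi$ of $\Gal(F/L)$.
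\end{theorem}

\begin{proof}
Keep the notation of \S\ref{ss:test}. If $K\subset\bQ(\rho)$ is quadratic, then $\Theta$ is a $K$-relation: split the conjugates of $\rho$ into their two orbits under $\Gal(\bQ(\rho)/K)$. If $m$ is even, then $\bC[G/\Theta]$ is twice a rational-valued character, and $\Theta$ is a $K$-relation for every quadratic $K$. So whenever the test predicts positive rank, there is a $K$ for which $\Theta$ is a $K$-relation and $C(\Theta)$ is not a norm. By Theorem \ref{thm:intro}, some $\tau$ has $w(E/L,\chi_\tau)=-1$ and $\cC_\Theta(\tau)$ not a norm. By Lemma \ref{lem:reg}(2), $\chi_\tau$ is orthogonal.
\end{proof}

\begin{corollary}
For such $E/L$, the parity conjecture for twists by self-dual representations of $\Gal(F/L)$ implies that every prediction of the norm relations test is correct.
\end{corollary}

\begin{proof}
The representation $\chi$ of Theorem \ref{thm:app} then occurs in $E(F)\otimes\bC$ with odd multiplicity.
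\end{proof}

\begin{remark}
A Brauer relation is a $K$-relation for every quadratic $K$. For such a relation, computing regulator constants with positive definite pairings, the congruences of Theorems \ref{thm:intro} and \ref{thm:local} therefore hold modulo squares. This recovers the compatibility theorem of \cite[Theorem 3.2]{DD} for the elliptic curves considered here.
\end{remark}

\end{document}
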